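\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\rmin}{r_{\rm min}}
\newcommand{\snabla}{\slashed{\nabla}}

\begin{document}
\title{Almost-sharp decay for the wave equation on spherically symmetric, stationary spacetimes from one bounded flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the almost-sharp decay theorems of Angelopoulos, Aretakis and Gajic for linear waves on spherically symmetric, stationary, asymptotically flat spacetimes. Their hierarchies of weighted estimates are replaced by the boundedness of one weighted flux. Two elementary interpolation inequalities, one in $1/r$ and one in time, convert this bound into a contraction for the energy from time $\tau$ to time $2\tau$. The proof gives their energy and pointwise rates for all time derivatives, under weaker assumptions on the metric and with smaller norms of the data.
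\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Decay estimates for the wave equation: Overview}

Price \cite{Price} predicted that solutions of
\begin{equation}\label{wave}
\square_g\psi=0
\end{equation}
on a Schwarzschild background decay like $\tau^{-3}$ at fixed radius. This rate was later proved, in wide classes of spacetimes, by resolvent analysis and by arguments using the Minkowski fundamental solution \cite{Tataru,MTT,Hintz,LukOh}.

Angelopoulos, Aretakis and Gajic \cite{AAG} came within $\epsilon$ of it by energy estimates. On spherically symmetric, stationary backgrounds satisfying energy boundedness and Morawetz estimates, they proved the rates $\tau^{-5+\epsilon}$ for the energy, $\tau^{-2+\epsilon}$ for $r\psi$ and $\tau^{-3+\epsilon}$ for $\psi$, with improvements for each time derivative. These bounds are the input for the precise asymptotics of \cite{AAG2}. Our aim is to prove them by a much shorter argument.

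\subsubsection{The Dafermos--Rodnianski method}

Let $\phi=r\psi$, and let $E[\psi](\tau)$ be the energy on a leaf $\Sigma_\tau$ that ends in an outgoing null cone $\Nn_\tau$. Dafermos and Rodnianski \cite{DR} bound the time integral of the flux $\int_{\Nn_\tau}r^{p-1}(\partial_r\phi)^2$ by the flux with weight $r^p$, for $0<p\le2$. Each step of this hierarchy gains one power of $\tau$ by the pigeonhole principle, which leads to $E\lesssim\tau^{-2}$. Schlue \cite{Schlue} and Moschidis \cite{Mos} obtained faster decay for $T\psi$, where $T$ is the stationary Killing field, by commuting with $r\partial_r$.

\subsubsection{Longer hierarchies and time integrals}

The proof in \cite{AAG} lengthens the hierarchy to five steps, and to $5+2k$ steps for $T^k\psi$. It combines separate families of estimates for the spherical mean, for $r^2\partial_r\phi$, for a mass-corrected version of this quantity when $\ell=1$, for $(r^2\partial_r)^2\phi$, and for their derivatives. Since trapping costs a derivative, the hierarchy is also applied to several further time derivatives of the solution. The method was extended to every angular frequency in \cite{AAG3,MZ}.

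A more recent approach \cite{Gajic,GK,Gautam} writes the solution as an iterated time derivative. It constructs time integrals by solving elliptic problems in weighted spaces, and applies to them the hierarchy commuted with $r\partial_r$. That approach also gives asymptotics, which we do not discuss.

\subsection{Sketch of the proof}

Fix a spherical harmonic of degree $\ell$ and a rate $2<m<5$. Put $x=1/r$ and define
\begin{equation}\label{W}
W_{m,j}[\psi](\tau)=\int_{\Nn_\tau}r^{m-2j}\big(\partial_r(r^2\partial_r)^j\phi\big)^2\,d\omega dr
=\int_{\Nn_\tau}x^{2j+2-m}(\partial_x^{j+1}\phi)^2\,d\omega dx .
\end{equation}
One multiplier identity gives the two estimates that we need. The first is that $W_{m,n}$, with $n=\min(\ell,2)$, stays bounded near null infinity. The second is the usual $p=1$ estimate, which implies
\[
\tau E[\psi](2\tau)\lesssim W_{1,0}[\psi](\tau)+E[\psi](\tau)+E[T\psi](\tau).
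\]
We do not prove separate decay estimates for the terms on the right. Instead, for every large $\Lambda$, interpolation in $x$ and in time gives
\[
W_{1,0}\lesssim\Lambda E+\Lambda^{1-m}W_{m,n},\qquad
E[T\psi]\lesssim\Lambda E+\Lambda^{1-\lceil m\rceil}E[T^{\lceil m\rceil}\psi](0).
\]
Choosing $\Lambda=\delta\tau$, we obtain
\begin{equation}\label{sketch}
E[\psi](2\tau)\le C\delta\,E[\psi](\tau)+C_\delta\,\tau^{-m}\cdot(\text{data}),
\end{equation}
with $C$ independent of $\delta$. For small $\delta$, iteration gives $E\lesssim\tau^{-m}$. The same step applies to $T^k\psi$, because the equation shows that $T$ gains a factor $\Lambda^{-1}$ in the region $r\ge\Lambda$. A one-dimensional maximum principle then gives the decay of $\psi$ itself.

The proof thus uses no intermediate levels of a hierarchy and no pigeonhole argument. It needs no Newman--Penrose conservation law, mass-corrected commutator or time integral, and no weighted norms of time derivatives of the data.

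Several ingredients come from earlier work. The multiplier is that of \cite{DR}. The commutator $r^2\partial_r$, the cancellation it produces for low modes, and the use of a weaker decay rate to reach $m\ge4$ are ideas of \cite{AAG}. Exchanging $T$ for weighted spatial derivatives goes back to \cite{Schlue,Mos}. Deducing decay by interpolating against a bounded norm is the principle behind Nash and weak Poincar\'e inequalities \cite{Nash,Liggett}. Its closest precedent in the $r^p$ method is a lemma of Van de Moortel, \cite[Lemma 6.3]{VdM1} and \cite[Lemma 3.1]{VdM2}, which converts an estimate for an uncommuted $r^p$ flux into decay of the fluxes with smaller weights. Our interpolation in time is the Landau--Kolmogorov inequality. The contribution here is to interpolate directly between the energy and the top \emph{commuted} flux, and to absorb the loss from trapping in the same inequality \eqref{sketch}.

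\subsection{Summary of the main results}

The spacetimes have metric $g=-D(r)du^2-2\,du\,dr+r^2g_{\s^2}$ and satisfy assumptions (A1)--(A3) of Section \ref{sec:ass}. These are the energy boundedness and Morawetz assumptions of \cite{AAG}, and they hold on sub-extremal Reissner--Nordstr\"om spacetimes. We write $D=1+O_K(r^{-1})$ if $|\partial_r^i(D-1)|\lesssim r^{-1-i}$ for $i\le K$ and large $r$.

Let $\Pi_\ell$ be the projection onto spherical harmonics of degree $\ell$, and let $\Omega^\alpha$ denote products of the rotation fields. With $n_\ell=\min(\ell,2)$, the norm of the data is
\begin{equation}\label{norm}
\Ee_{m,k}[\psi]=\sum_{\ell\ge0}\sum_{i=0}^k(1+\ell)^{2(k-i)}\Big(W_{m,\max(i,n_\ell)}[\Pi_\ell\psi](0)+\sum_{l\le\lceil m\rceil+3i}E[T^l\Pi_\ell\psi](0)\Big).
\end{equation}
For $k=0$ it consists of one weighted flux per mode and the energies of $\psi,\dots,T^{\lceil m\rceil}\psi$.

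In the following theorems, $2<m<5$, $k\ge0$ is an integer, and $\psi$ is a smooth solution of \eqref{wave} that tends to zero along $\Nn_0$. The constants depend only on $m$, $k$, the spacetime and its foliation.

\begin{theorem}[Energy decay]\label{thm:E}
If $D=1+O_{\max(3,k+1)}(r^{-1})$, then for all $\tau\ge0$
\[
E[T^k\psi](\tau)\le C(1+\tau)^{-m-2k}\,\Ee_{m,k}[\psi].
\]
\end{theorem}

\begin{theorem}[Decay of the radiation field]\label{thm:rad}
Under the same assumption,
\[
\sup_{\Sigma_\tau}|rT^k\psi|^2\le C(1+\tau)^{1-m-2k}\sum_{|\alpha|\le2}\Ee_{m,k}[\Omega^\alpha\psi].
\]
\end{theorem}

\begin{theorem}[Decay of the scalar field]\label{thm:psi}
Suppose that $D=1+O_{\max(3,k+2)}(r^{-1})$, and that $D'(r_+)>0$ if there is a horizon at $r=r_+$. Then
\[
\sup_{\Sigma_\tau}|T^k\psi|^2\le C(1+\tau)^{-1-m-2k}\sum_{|\alpha|\le2}\Ee_{m,k+1}[\Omega^\alpha\psi].
\]
\end{theorem}

\subsection{Application to the theorems of Angelopoulos, Aretakis and Gajic}

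Let $I_0=\lim_{r\to\infty}r^2\partial_r(r\Pi_0\psi)|_{\Nn_0}$ be the Newman--Penrose constant. It plays no part in our proof. It only limits the choice of $m$, since $\Ee_{m,0}$ is infinite when $I_0\ne0$ and $m\ge3$. Let $0<\epsilon<1$ be the small parameter of \cite{AAG}. Taking $m=3-\epsilon$ or $m=5-\epsilon$ gives the following rates.
\[
\begin{array}{c|ccc}
 &E[T^k\psi]&|rT^k\psi|&|T^k\psi|\\ \hline
I_0\ne0&\tau^{-3-2k+\epsilon}&\tau^{-1-k+\epsilon/2}&\tau^{-2-k+\epsilon/2}\\
I_0=0&\tau^{-5-2k+\epsilon}&\tau^{-2-k+\epsilon/2}&\tau^{-3-k+\epsilon/2}
\end{array}
\]

\begin{corollary}\label{cor}
The six decay theorems \cite[Theorems 1.5--1.10]{AAG} hold, with the norms of the data and the regularity of $D$ stated there.
\end{corollary}

The corollary follows by comparing norms. The expansion $D=1-2M/r+O(r^{-1-\beta})$, the sign of $M$, and the assumptions of \cite{AAG} on the limits of $(r^2\partial_r)^j\phi$ at infinity are not needed. The hierarchies \cite[Theorems 1.1--1.4]{AAG}, which are the tools of the original proof, are neither used nor reproved.

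\subsection{Outline}

Section \ref{sec:prelim} contains the assumptions and the interpolation inequalities. Section \ref{sec:comm} proves the weighted estimates. Theorem \ref{thm:E} is proved in Section \ref{sec:energy}, and Theorems \ref{thm:rad} and \ref{thm:psi} in Section \ref{sec:point}. Appendix \ref{app} proves Corollary \ref{cor}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions on the geometry}

In ingoing coordinates the metric is
\[
g=-D(r)dv^2+2\,dv\,dr+r^2g_{\s^2},\qquad r\ge\rmin,
\]
where $D$ is smooth, positive for $r>\rmin$, and tends to $1$ at infinity. There are two cases. Either $\rmin=r_+>0$ and $D(r_+)=0$, or $\rmin=0$, $D(0)>0$ and $r=0$ is a regular centre. Put $T=\partial_v$ and $u=v-2r_*$, where $dr_*/dr=1/D$.

Fix $R>\rmin$. The hypersurface $\Sigma_0$ is spherically symmetric. It is smooth and spacelike for $\rmin\le r\le R$, and continues as the cone $\Nn_0=\{u=0,\ r\ge R\}$. Its translates along $T$ by time $\tau\ge0$ are denoted by $\Sigma_\tau$ and $\Nn_\tau$. We write $Z$ for the $r$-derivative at fixed $v$, and reserve $\partial_r$ and $\partial_x$ for derivatives at fixed $u$. The radial derivative along $\Sigma_\tau$ is
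\[
Y=Z+h(r)T .
\]
Here $h$ is smooth and bounded for $r<R$. For $r>R$ we have $h=2/D$ and $Y=\partial_r$. The energy is
\[
E[\psi](\tau)=\int_{\Sigma_\tau}\Big((Y\psi)^2+|\snabla\psi|^2+\mathbf 1_{\{r\le R\}}(T\psi)^2\Big)r^2\,d\omega dr .
\]
It is comparable to the non-degenerate flux $\int_{\Sigma_\tau}J^N[\psi]\cdot n$ used in \cite{AAG}.

\subsection{Assumptions for the wave equation}\label{sec:ass}

We assume the following for all smooth solutions and all $0\le\tau\le\tau'$.
\begin{itemize}
\item[(A1)] $E[\psi](\tau')\lesssim E[\psi](\tau)$. Moreover, on ingoing null segments $\{v=v_0,\ 0\le u\le\tau\}$ in $r\ge R$, the flux $\int(T\psi-\frac D2\partial_r\psi)^2r^2\,d\omega du$ is $\lesssim E[\psi](0)$.
\item[(A2)] The part of $E[\psi]$ in $r\le R$, integrated over $[\tau,\infty)$, is $\lesssim E[\psi](\tau)+E[T\psi](\tau)$.
\item[(A3)] For each $j\ge0$ and $R'>R$,
\[
\int_\tau^\infty\!\!\int_{\Nn_u\cap\{r\le R'\}}\Big((\partial_r^{j+1}\psi)^2+|\snabla\partial_r^j\psi|^2\Big)d\omega dr\,du\le C_{j,R'}\sum_{l\le j}E[T^l\psi](\tau).
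\]
\end{itemize}

\subsection{Spherical decomposition and Hardy inequalities}

The quantities $E$, $W_{m,j}$ and $\Ee_{m,k}$ are additive over an orthonormal basis of real spherical harmonics. \emph{Except when summing over this basis, we take $\psi$ to be a single mode of degree $\ell$}, identified with its coefficient, and tending to zero along $\Nn_0$. We write
\[
\lambda=\ell(\ell+1),\qquad L=1+\ell,\qquad \phi_j=\partial_x^j\phi .
\]
All constants are independent of $\ell$, $\tau$ and the parameter $\Lambda$. On functions of degree $\ell$ we have the standard equivalence
\begin{equation}\label{Omega}
\sum_{|\alpha|\le j}\|\Omega^\alpha f\|_{L^2(\s^2)}^2\sim L^{2j}\|f\|_{L^2(\s^2)}^2 .
\end{equation}
By (A3) and the Sobolev inequality on $[R_1,R_1+1]$, for each fixed $R_1\ge R$,
\begin{equation}\label{trace}
\int_\tau^\infty\sum_{i=0}^j\Big((\partial_r^{i+1}\psi)^2+\lambda(\partial_r^i\psi)^2\Big)\Big|_{r=R_1}du\lesssim\sum_{l\le j+1}E[T^l\psi](\tau).
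\end{equation}
Integrating $\partial_x(x^{b+1}f^2)$ and using Cauchy--Schwarz gives Hardy's inequality: for $b>-1$ and $0<x_1<x_0$,
\begin{equation}\label{hardy}
\int_{x_1}^{x_0}x^bf^2\,dx\le\frac2{b+1}x_0^{b+1}f(x_0)^2+\frac4{(b+1)^2}\int_{x_1}^{x_0}x^{b+2}(\partial_xf)^2\,dx .
\end{equation}
We may let $x_1\to0$ without assuming anything about $f$ at $x=0$.

\begin{lemma}\label{lem:basic}
Suppose that $E[T^l\psi](0)<\infty$ for $l\le l_0$. Then
\begin{equation}\label{basic}
\sup_{\Sigma_\tau}r\psi^2+\int_0^{1/R}\big(x^2\phi_1^2+L^2\phi^2\big)(\tau,x)\,dx\lesssim E[\psi](\tau),
\end{equation}
and the same holds with $T^l\psi$ in place of $\psi$, for $l\le l_0$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $T^l\psi$ has a limit $\gamma_l(\tau)$ along $\Nn_\tau$, and $r(T^l\psi-\gamma_l)^2\le E[T^l\psi](\tau)$ on $\Sigma_\tau$. By (A1) the convergence is uniform in $\tau$, so $\gamma_{l+1}=\gamma_l'$. The flux bound in (A1) shows that the change of $\psi$ along $\{v=v_0,\ 0\le u\le\tau\}$ tends to zero as $v_0\to\infty$. Hence $\gamma_0(\tau)=\gamma_0(0)=0$, and every $\gamma_l$ vanishes. This bounds the supremum.

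Integrating $\partial_r(r\psi^2)$ now gives $\int_R^\infty\psi^2dr\lesssim E[\psi]$. Finally, $\phi^2\,|dx|=\psi^2dr$ and $x^2\phi_1^2\,|dx|=(\psi+r\partial_r\psi)^2dr$.
\end{proof}

\subsection{Interpolation inequalities}

We use the standard inequality on a fixed compact interval,
\begin{equation}\label{interval}
\|f^{(i)}\|_{L^2}\lesssim A^i\|f\|_{L^2}+A^{i-j}\|f^{(j)}\|_{L^2},\qquad 0\le i\le j,\quad A\ge1 .
\end{equation}

\begin{lemma}[Interpolation in $x$]\label{lem:x}
Let $0\le i\le j$, $m\ge2$ and $\Lambda\ge R$. Then on $\Nn_\tau$
\[
\int_0^{1/\Lambda}x^{2i}\phi_{i+1}^2\,dx\lesssim\Lambda^2E[\psi](\tau)+\Lambda^{2-m}\int_0^{1/\Lambda}x^{2j+2-m}\phi_{j+1}^2\,dx .
\]
\end{lemma}

\begin{proof}
For smooth $f$ on $(0,1]$, apply \eqref{hardy} $j-i$ times, and bound the values at $x=1$ by \eqref{interval} and the Sobolev inequality on $[\frac12,1]$. This gives
\[
\int_0^1x^{2i}(f^{(i)})^2\lesssim\sum_{p<j}f^{(p)}(1)^2+\int_0^1x^{2j}(f^{(j)})^2\lesssim\int_0^1x^2f^2+\int_0^1x^{2j}(f^{(j)})^2 .
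\]
After rescaling to $(0,1/\Lambda]$, the first term on the right acquires a factor $\Lambda^2$. Take $f=\phi_1$, and use \eqref{basic} and $x^{m-2}\le\Lambda^{2-m}$.
\end{proof}

\begin{lemma}[Interpolation in time]\label{lem:t}
For each integer $K\ge2$ and all $\Lambda>0$,
\[
E[T\psi](\tau)\lesssim\Lambda E[\psi](\tau)+\Lambda^{1-K}E[T^K\psi](0).
\]
\end{lemma}

\begin{proof}
Solving a Vandermonde system, choose $a_0,\dots,a_{K-1}$ so that $\sum_ia_iP(i)=P'(0)$ for all polynomials $P$ of degree less than $K$. Taylor's formula along $T$ gives, for $s>0$,
\[
sT\psi(\tau)=\sum_ia_i\Big(\psi(\tau+is)-\int_0^{is}\frac{(is-t)^{K-1}}{(K-1)!}T^K\psi(\tau+t)\,dt\Big).
\]
Since $E^{1/2}$ is a seminorm, (A1) yields $s^2E[T\psi](\tau)\lesssim E[\psi](\tau)+s^{2K}E[T^K\psi](0)$. Take $s=\Lambda^{-1/2}$.
\end{proof}

\section{Commutator estimates}\label{sec:comm}

\subsection{The commuted equation}

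In the coordinates $(u,x)$, equation \eqref{wave} reads
\[
2T\phi_1+\partial_x(a\phi_1)-\lambda\phi=V\phi,\qquad a=x^2D,\quad V=r\,\frac{dD}{dr}.
\]
Suppose that $D=1+O_{j+1}(r^{-1})$. Then $\partial_x^i(a-x^2)=O(x^{3-i})$ for $i\le j+1$, and $\partial_x^iV=O(x^{1-i})$ for $i\le j$. Differentiating $j$ times, we obtain
\begin{equation}\label{comm}
2T\phi_{j+1}+a\phi_{j+2}+(j+1)(\partial_xa)\phi_{j+1}+\big(j(j+1)-\lambda\big)\phi_j=G_j,
\qquad|G_j|\lesssim\sum_{i=0}^jx^{1+i-j}|\phi_i| .
\end{equation}

\subsection{The weighted inequality}

Let $1\le m<5$ and $0\le n\le\min(j,\ell)$, and put
\[
q=2j+2-m,\qquad\mu=\lambda-n(n+1)\ge0,\qquad c_j=j(j+1)-n(n+1).
\]
Set $\theta=1$ if $m\ge4$ and $\theta=0$ otherwise. To avoid limits at null infinity, we truncate the cones at an ingoing ray $v=v_0$. Write this ray as $x=x_1(u)$, so that $dx_1/du=a/2$. While $x_1(u)<x_0$, define
\[
N_j(u)=\int_{x_1(u)}^{x_0}x^{2j+2-m}\phi_{j+1}^2\,dx,\qquad
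B_j(u)=\int_{x_1(u)}^{x_0}x^{2j+3-m}\phi_{j+1}^2\,dx .
\]
The definition of $B_j$ is also used for $j=-1$.

\begin{lemma}\label{lem:main}
Suppose that $D=1+O_{j+1}(r^{-1})$. For all sufficiently small $x_0$,
\begin{multline}\label{main}
\frac{dN_j}{du}+\frac14B_j+\frac{\mu q}2B_{j-1}+\frac14x^{q+2}\phi_{j+1}^2\Big|_{x_0}\\
\le\Big(\frac\mu2x^q\phi_j^2+C\sum_{i=0}^jx^{2i+4-m}\phi_i^2\Big)\Big|_{x_0}+4c_j^2B_{j-1}+C\theta N_j^{1/2}\sup_{\Nn_u}|\phi| .
\end{multline}
The smallness of $x_0$ and the constant $C$ depend only on $D$, $m$ and $j$.
\end{lemma}

\begin{proof}
Write $j(j+1)-\lambda=c_j-\mu$ and multiply \eqref{comm} by $x^q\phi_{j+1}$. Since $2j+1-q/2=j+m/2$, the result is
\begin{multline*}
T(x^q\phi_{j+1}^2)+\partial_x\Big(\frac a2x^q\phi_{j+1}^2-\frac\mu2x^q\phi_j^2\Big)
+\Big(j+\frac m2+O(x)\Big)x^{q+1}\phi_{j+1}^2+\frac{\mu q}2x^{q-1}\phi_j^2\\
=x^q\phi_{j+1}(G_j-c_j\phi_j).
\end{multline*}
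Integrate over $[x_1(u),x_0]$. At $x_1$, the terms $\frac a2x^q\phi_{j+1}^2$ cancel because $dx_1/du=a/2$. What remains there is $\frac\mu2x^q\phi_j^2\ge0$ on the left, which we drop. For small $x_0$ we have $a\ge x^2/2$, and the third term contributes at least $\frac7{16}B_j$. On the right, the term with $c_j$ contributes at most $\frac1{16}B_j+4c_j^2B_{j-1}$.

It remains to treat $G_j$. By Cauchy--Schwarz, its terms with $i\ge\theta$ contribute at most
\[
\frac1{16}B_j+C\sum_{i=\theta}^j\int_{x_1}^{x_0}x^{2i+3-m}\phi_i^2\,dx .
\]
All these exponents exceed $-1$. Repeated use of \eqref{hardy} therefore bounds the sum by a multiple of
\[
\sum_{i=\theta}^jx^{2i+4-m}\phi_i^2\Big|_{x_0}+\int_{x_1}^{x_0}x^{2j+5-m}\phi_{j+1}^2\,dx .
\]
The last integral is at most $x_0^2B_j$, so for small $x_0$ it costs another $\frac1{16}B_j$. If $\theta=1$, the term $i=0$ of $G_j$ is left. It contributes at most
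\[
CN_j^{1/2}\Big(\int_0^{x_0}x^{4-m}\,dx\Big)^{1/2}\sup_{\Nn_u}|\phi|,
\]
and the integral converges because $m<5$.
\end{proof}

\subsection{The integrated energy estimate}

The following is the $p=1$ estimate of \cite{DR}. We include a proof because (A2) and (A3) contain no zeroth-order term when $\ell=0$.

\begin{proposition}\label{prop:p1}
We have
\[
\int_\tau^\infty E[\psi](u)\,du\lesssim W_{1,0}[\psi](\tau)+E[\psi](\tau)+E[T\psi](\tau).
\]
\end{proposition}

\begin{proof}
Use \eqref{main} with $m=1$ and $j=n=0$, so that $q=1$, $\mu=\lambda$ and $c_0=0$. Since $\phi=\partial_x\psi-x\phi_1$, the boundary term $Cx_0^3\phi^2$ is at most $2Cx_0^3(\partial_x\psi)^2+2Cx_0^5\phi_1^2$. Fix $x_0$ so small that the second part is at most half of the term $\frac14x_0^3\phi_1^2$ on the left. Integrate in $u$, let $v_0\to\infty$, and use \eqref{trace} with $j=0$. We find
\[
\int_\tau^\infty\Big(\big(\phi_1^2+\phi^2\big)\big|_{x_0}+\int_0^{x_0}\big(x^2\phi_1^2+\lambda\phi^2\big)dx\Big)du
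\lesssim W_{1,0}[\psi](\tau)+E[\psi](\tau)+E[T\psi](\tau),
\]
where $\phi^2|_{x_0}$ was added using $\phi=\partial_x\psi-x\phi_1$ again. By \eqref{hardy} with $b=0$, the integrand on the left controls $\int_0^{x_0}\big((\phi+x\phi_1)^2+\lambda\phi^2\big)dx$. This is the energy in $r\ge1/x_0$. The rest of the energy is controlled by (A2) and (A3).
\end{proof}

\subsection{Boundedness of the weighted flux}

From now on $2<m<5$, $n=\min(\ell,2)$ and $D=1+O_{\max(3,k+1)}(r^{-1})$. Fix $x_0<\min(1,1/R)$ so that Lemma \ref{lem:main} holds for all $j\le\max(k,2)$, and put $R_1=1/x_0$. We abbreviate $\Ee_i=\Ee_{m,i}[\psi]$ and assume that $\Ee_k$ is finite. By \eqref{norm},
\begin{equation}\label{mono}
L^{2(k-i)}\Ee_i\le\Ee_k\qquad(i\le k).
\end{equation}

\begin{proposition}\label{prop:bdd}
Let $i\le k$ and $J=\max(i,n)$. Then
\[
\sup_{u\ge0}\int_0^{x_0}x^{2J+2-m}\phi_{J+1}^2\,dx\lesssim\Ee_i+\theta\Big(\int_0^\infty\sup_{\Nn_u}|\phi|\,du\Big)^2 .
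\]
\end{proposition}

\begin{proof}
We apply \eqref{main} for $n\le j\le J$. In each case $\mu q\ge0$: if $\ell\le2$ then $\mu=0$, and otherwise $q\ge6-m>0$. Also $c_n=0$. Put $N=\sum_{j=n}^J\kappa^jN_j$ with $\kappa>0$ small. Then each term $4c_j^2B_{j-1}$ is absorbed by the preceding inequality, and
\[
\frac{dN}{du}\le Cb(u)+C\theta N^{1/2}\sup_{\Nn_u}|\phi|,\qquad b=L^2\sum_{j=0}^J\phi_j^2\Big|_{x_0}.
\]
Integrate on a finite interval $[0,U]$ and absorb $\sup_{[0,U]}N^{1/2}$. Since $N(0)\lesssim\Ee_i$ uniformly in $v_0$, the claim follows on letting $v_0\to\infty$, provided that $\int_0^\infty b\,du\lesssim\Ee_i$.

By \eqref{trace}, \eqref{basic} and Proposition \ref{prop:p1},
\[
\int_0^\infty b\,du\lesssim\sum_{l\le J+1}E[T^l\psi](0)+\int_0^\infty\psi^2\big|_{x_0}du
\lesssim\sum_{l\le J+1}E[T^l\psi](0)+W_{1,0}[\psi](0).
\]
Here $J+1\le\lceil m\rceil+3i$. Finally, Lemma \ref{lem:x} with $\Lambda=R$ gives $W_{1,0}[\psi](0)\lesssim\int_0^{1/R}\phi_1^2\,dx\lesssim\Ee_0$.
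\end{proof}

\section{Energy decay estimates}\label{sec:energy}

We first deduce decay from the bound
\begin{equation}\label{B}
\sup_{u\ge0}\int_0^{x_0}x^{2J+2-m}\phi_{J+1}^2\,dx\lesssim\Ee_i\qquad\text{for all }i\le k,\ J=\max(i,n).
\end{equation}
For $m<4$ this is Proposition \ref{prop:bdd}. The case $m\ge4$ is settled in Section \ref{sec:end}.

\subsection{Estimates near null infinity}

\begin{lemma}\label{lem:tail}
Assume \eqref{B}. For all $\tau\ge0$ and $\Lambda\ge R_1$,
\[
W_{1,0}[T^k\psi](\tau)+\sup_{\Sigma_\tau}(T^k\phi)^2\lesssim\Lambda\sum_{i=0}^k\Big(\frac L\Lambda\Big)^{2(k-i)}E[T^i\psi](\tau)+\Lambda^{1-m-2k}\Ee_k .
\]
\end{lemma}

\begin{proof}
All quantities are evaluated at time $\tau$. Put
\[
Q_j[f]=\sum_{i=0}^jL^{2(j-i)}\int_0^{1/\Lambda}x^{2i}(\partial_x^{i+1}f)^2\,dx .
\]
Split at $r=\Lambda$. For $r\le\Lambda$ use \eqref{basic}. For $r\ge\Lambda$ use $x\le1/\Lambda$ in the flux, and the fundamental theorem of calculus in the supremum. This gives
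\begin{equation}\label{split}
W_{1,0}[T^k\psi]+\sup_{\Sigma_\tau}(T^k\phi)^2\lesssim\Lambda E[T^k\psi]+\Lambda^{-1}Q_0[T^k\phi].
\end{equation}
By Lemma \ref{lem:x}, \eqref{B} and \eqref{mono},
\begin{equation}\label{Qk}
Q_k[\phi]\lesssim\Lambda^2L^{2k}E[\psi]+\Lambda^{2-m}\Ee_k .
\end{equation}
This finishes the proof if $k=0$. In general, \eqref{comm} implies, for $i<k$,
\[
x^i|T\phi_{i+1}|\lesssim x^{i+2}|\phi_{i+2}|+x^{i+1}|\phi_{i+1}|+L^2\sum_{p=1}^ix^p|\phi_p|+L^2|\phi| .
\]
Every term except the last has the form $x\cdot x^p|\phi_{p+1}|$, up to the factor $L^2$. Using $x\le1/\Lambda$ for these terms and \eqref{basic} for the last, we get
\[
Q_j[T\phi]\lesssim\Lambda^{-2}Q_{j+1}[\phi]+L^{2j+2}E[\psi]\qquad(j<k).
\]
Apply this successively to $T^{k-1}\psi,\dots,\psi$, with $j=0,\dots,k-1$:
\[
Q_0[T^k\phi]\lesssim\Lambda^{-2k}Q_k[\phi]+\Lambda^2\sum_{i<k}(L/\Lambda)^{2(k-i)}E[T^i\psi].
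\]
Now insert \eqref{Qk} and use \eqref{split}.
\end{proof}

\subsection{The contraction}

\begin{proposition}\label{prop:decay}
Assume \eqref{B}. Then
\[
E[T^k\psi](\tau)\lesssim(1+\tau)^{-m-2k}\Ee_k,\qquad\sup_{\Sigma_\tau}(T^k\phi)^2\lesssim(1+\tau)^{1-m-2k}\Ee_k .
\]
\end{proposition}

\begin{proof}
We use induction on $k$, and write $\nu=m+2k$. Apply to $T^k\psi$ assumption (A1), Proposition \ref{prop:p1}, and Lemma \ref{lem:t} with $K=\lceil m\rceil+2k$. Together with Lemma \ref{lem:tail} they give, for $\Lambda\ge R_1$,
\begin{align*}
\tau E[T^k\psi](2\tau)&\lesssim W_{1,0}[T^k\psi](\tau)+E[T^k\psi](\tau)+E[T^{k+1}\psi](\tau)\\
&\lesssim\Lambda E[T^k\psi](\tau)+\Lambda\sum_{i<k}(L/\Lambda)^{2(k-i)}E[T^i\psi](\tau)+\Lambda^{1-\nu}\Ee_k .
\end{align*}
The sum is empty if $k=0$. Otherwise the induction hypothesis and \eqref{mono} give $L^{2(k-i)}E[T^i\psi](\tau)\lesssim\tau^{-m-2i}\Ee_k$. Taking $\Lambda=\delta\tau$, we obtain for $\tau\ge R_1/\delta$
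\[
E[T^k\psi](2\tau)\le C\delta\,E[T^k\psi](\tau)+C_\delta\,\tau^{-\nu}\Ee_k,
\]
with $C$ independent of $\delta$. Fix $\delta$ so that $2^\nu C\delta\le\frac12$. Then $e(\tau)=\tau^\nu E[T^k\psi](\tau)$ satisfies
\[
e(2\tau)\le\tfrac12e(\tau)+C'\Ee_k\qquad(\tau\ge R_1/\delta).
\]
On $[0,2R_1/\delta]$ we have $e\lesssim\Ee_k$ by (A1), so $e\lesssim\Ee_k$ everywhere. With (A1) for $\tau\le1$, this is the first estimate. The second follows from Lemma \ref{lem:tail} with $\Lambda=R_1+\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:E}}\label{sec:end}

If $m<4$, then \eqref{B} holds and Proposition \ref{prop:decay} applies. Suppose that $m\ge4$. Since $\Ee_{7/2,0}[\psi]\lesssim\Ee_{m,0}[\psi]$, the case $m=\frac72$, $k=0$ just proved gives
\[
\sup_{\Nn_u}|\phi|\lesssim(1+u)^{-5/4}\Ee_0^{1/2}.
\]
This is integrable in $u$, so Proposition \ref{prop:bdd} yields \eqref{B} again. Thus the conclusions of Proposition \ref{prop:decay} hold for all $2<m<5$, uniformly in $\ell$. Summing the first of them over the spherical harmonics proves the theorem.\qed

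\section{Pointwise decay estimates}\label{sec:point}

\subsection{Pointwise decay for the radiation field}

\begin{proof}[Proof of Theorem \ref{thm:rad}]
For a general solution, sum the second estimate of Proposition \ref{prop:decay} over the spherical harmonics with weights $L^4$. Then use \eqref{Omega} and the Sobolev inequality
\begin{equation}\label{sob}
\sup_{\s^2}f^2\lesssim\sum_\ell(1+\ell)^4\|\Pi_\ell f\|_{L^2(\s^2)}^2 .\qedhere
\end{equation}
\end{proof}

\subsection{Pointwise decay for the scalar field}

The next lemma takes the place of a second-order elliptic estimate.

\begin{lemma}\label{lem:max}
Suppose that $\rmin=0$ or $D'(r_+)>0$. For a single mode and all $\Lambda\ge R$,
\[
\sup_{\Sigma_\tau}\psi^2\lesssim\Lambda^{-1}E[\psi](\tau)+\Lambda E[T\psi](\tau).
\]
\end{lemma}

\begin{proof}
For $r\ge\Lambda$ the bound follows from \eqref{basic}. For $r<\Lambda$, regard $\psi$ as a function of $r$ on $\Sigma_\tau$, and put $A=E[T\psi](\tau)^{1/2}$.

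With $y=r^2(DZ\psi+T\psi)$, the wave equation is $Zy+r^2ZT\psi=\lambda\psi$. Substituting $Z=Y-hT$ gives
\[
Yy=\lambda\psi+F,\qquad Dr^2Y\psi=y+\sigma,
\]
where
\[
F=r^2\big((hD-1)YT\psi+h(2-hD)T^2\psi\big),\qquad\sigma=r^2(hD-1)T\psi .
\]
The function $y$ is continuous across $r=R$. We claim that, for $\rmin\le r_1<r$,
\begin{equation}\label{source}
\int_{r_1}^r|F|\,dr'+|\sigma(r)-\sigma(r_1)|\lesssim(r^3-\rmin^3)^{1/2}A,
\end{equation}
where values at $r_1$ are limits from the right. For $F$ this is Cauchy--Schwarz, since $2-hD=0$ for $r>R$. For $\sigma$, \eqref{basic} gives $|\sigma|\lesssim r^{3/2}A$, which suffices if $\rmin=0$ or $r\ge R$. If $\rmin=r_+$ and $r<R$, use instead $\int_{r_1}^r|Y\sigma|\,dr'\lesssim(r-r_+)^{1/2}A$.

Suppose that $\psi(\rho)>0$ at some $\rho\in(\rmin,\Lambda)$. Let $(r_1,r_2)$ be the largest subinterval of $(\rmin,\Lambda)$ that contains $\rho$ and on which $\psi>0$. Either $r_1=\rmin$, where $Dr^2$ vanishes, or $\psi(r_1)=0$. In both cases $Dr^2Y\psi\ge0$ at $r_1$. Since $\lambda\psi\ge0$ on $(r_1,r_2)$, \eqref{source} gives on this interval
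\[
Dr^2Y\psi\ge-C(r^3-\rmin^3)^{1/2}A .
\]
Our assumption implies $D\gtrsim(r-\rmin)/r$, and so $Y\psi\ge-C(r-\rmin)^{-1/2}A$. Integrate from $\rho$ to $r_2$, where either $\psi=0$ or $r_2=\Lambda$:
\[
\psi(\rho)\le|\psi(\Lambda)|+C\Lambda^{1/2}A .
\]
The same argument applies to $-\psi$, and $\psi(\Lambda)$ has already been estimated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:psi}]
Apply Lemma \ref{lem:max} to each mode of $T^k\psi$ with $\Lambda=R+\tau$, and use Theorem \ref{thm:E} for $k$ and $k+1$. This gives $\sup_{\Sigma_\tau}(T^k\psi)^2\lesssim(1+\tau)^{-1-m-2k}\Ee_{m,k+1}[\psi]$ for each mode. Now sum using \eqref{sob} and \eqref{Omega}.
\end{proof}

\appendix
\section{Comparison of norms}\label{app}

\begin{proof}[Proof of Corollary \ref{cor}]
In the notation of \cite{AAG}, let $\psi_0=\Pi_0\psi$, $\psi_1=\psi-\psi_0$, $\Phi=r^2\partial_r\phi$ and $\Phi_{(2)}=r^2\partial_r\Phi$. The norms $E^\epsilon_{0,I_0\ne0;k}$ (for $m=3-\epsilon$) and $E^\epsilon_{0,I_0=0;k}$ (for $m=5-\epsilon$), applied there to $\psi_0$, include the terms
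\begin{equation}\label{N0}
\sum_{l\le\lceil m\rceil+3k}E[T^l\psi](0)+\int_{\Nn_0}\Big(r^m(\partial_r\phi)^2+r^{m+2k}(\partial_r^{k+1}\phi)^2\Big)d\omega dr .
\end{equation}
The norm $E^\epsilon_{1;k}$, applied there to $\psi_1$, includes the terms
\begin{multline}\label{N1}
\sum_{\substack{|\alpha|\le k\\ l+|\alpha|\le5+3k}}E[T^l\Omega^\alpha\psi](0)
+\int_{\Nn_0}\Big(r^{2-\epsilon}(\partial_r\Phi)^2+\sum_{|\alpha|\le k}r^{1-\epsilon}(\partial_r\Omega^\alpha\Phi_{(2)})^2\\
+r^{1+2k-\epsilon}(\partial_r^{k+1}\Phi_{(2)})^2\Big)d\omega dr .
\end{multline}
The norms there without the index $k$ include these terms with $k=0$. We show that \eqref{N0} controls $\Ee_{m,k}[\psi_0]$, and that \eqref{N1} controls $\Ee_{5-\epsilon,k}[\psi_1]\gtrsim\Ee_{3-\epsilon,k}[\psi_1]$. For the unweighted energies this follows from \eqref{Omega}.

For the fluxes, note that $|\partial_r(r^2\partial_r)^jf|\lesssim\sum_{p\le j}r^{j+p}|\partial_r^{p+1}f|$. Apply \eqref{interval} to $\partial_rf$, with $A=L$, on each rescaled dyadic interval in $[R,\infty)$. For real $b$ and $0\le j\le i\le k$ this gives
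\[
L^{2(k-i)}\int_R^\infty r^{b-2j}\big(\partial_r(r^2\partial_r)^jf\big)^2dr
\lesssim\int_R^\infty\Big(L^{2k}r^b(\partial_rf)^2+r^{b+2k}(\partial_r^{k+1}f)^2\Big)dr .
\]
For $\ell=0$, take $f=\phi$, $b=m$ and $j=i$. This controls $W_{m,i}$. For $\ell\ge1$, take $f=\Phi_{(2)}$, $b=1-\epsilon$ and $j=\max(i-2,0)$. This controls $L^{2(k-i)}W_{5-\epsilon,\max(i,2)}$. Only $W_{5-\epsilon,1}$ for $\ell=1$ is left. By \eqref{hardy} and the Sobolev inequality near $x=1/R$,
\[
W_{5-\epsilon,1}=\int_0^{1/R}x^{\epsilon-1}\phi_2^2\,dx\lesssim\int_0^{1/R}\big(x^\epsilon\phi_2^2+x^{1+\epsilon}\phi_3^2\big)dx
=\int_R^\infty\big(r^{2-\epsilon}(\partial_r\Phi)^2+r^{1-\epsilon}(\partial_r\Phi_{(2)})^2\big)dr .
\]

The metrics of \cite{AAG} satisfy $D=1+O_3(r^{-1})$, and at least $D=1+O_{k+2}(r^{-1})$ in the theorems on $T^k\psi$. The condition $D'(r_+)>0$ is also imposed there for the pointwise decay of $T^k\psi$; see the sections on elliptic and pointwise estimates. Finally, the hyperboloidal time used in the pointwise statements of \cite{AAG} differs from $\tau$ by a bounded amount. Theorems \ref{thm:E}--\ref{thm:psi} therefore give all six statements.
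\end{proof}

\end{document}
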